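\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mot}{\mathsf{h}}
\newcommand{\Dsg}{\mathrm{D}^{\mathrm{sg}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
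\newcommand{\Krel}{K^{\mathrm{rel}}}
\newcommand{\KD}{K^{\mathcal{D}}}
\newcommand{\on}{\text{ on }}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator*{\colim}{colim}

\title[The Hodge conjecture and hypersurface singularities]{Reducing the Hodge conjecture to isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Hodge conjecture for all smooth projective complex varieties is equivalent to a statement about Hodge classes on the links of isolated hypersurface singularities. In particular, it holds if every such class is a Chern character from the homotopy $K$-theory of matrix factorizations. We also show that the noncommutative Hodge condition for five-dimensional isolated hypersurface singularities implies the injectivity of the Bloch regulator, and so would settle Hilbert's third problem in hyperbolic and spherical $3$-space.
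\end{abstract}
\maketitle

\section{Introduction}

Katzarkov--Kontsevich--Pantev propose in \cite{KKP} an extension of Hodge theory, and of the Hodge conjecture, to $\C$-linear dg-categories. In the terminology of Brown--Walker \cite{BW}, a dg-category $\cC$ satisfies the \emph{nc Hodge condition} if each class in $HP_0(\cC)$ that comes both from $\Ktop_0(\cC)_\Q$ and from $HN_0(\cC)$ is the Chern character of an element of $K_0(\cC)_\Q$. They prove that the singularity category of the cone over a smooth, even-dimensional projective hypersurface $X$ satisfies this condition exactly when the Hodge conjecture holds for $X$. For hypersurfaces, the Hodge conjecture is thus a statement about the existence of matrix factorizations.

Matrix factorizations of an isolated singularity are unusually accessible. Their periodic cyclic homology is the vanishing cohomology \cite{Efi}, their Chern characters can be computed explicitly \cite{BW,FK}, and they satisfy Grothendieck's standard conjecture $D$ \cite{BWD}. One would therefore like to know how much of the Hodge conjecture they see. We show that they see all of it, provided one allows inhomogeneous polynomials and negative $K$-groups. We use the following notation.

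\begin{notation}\label{nota}
Let $n\geq 1$, let $f\in\C[x_0,\dots,x_{n+1}]$ be nonzero with $f(0)=0$, and set $R=\C[x_0,\dots,x_{n+1}]/(f)$ and $Y=\Spec(R)$. We assume that $Y$ is smooth away from the origin. We write $\Dsg(R)=\Db(R)/\Perf(R)$ for the singularity category, which is quasi-equivalent to the category of matrix factorizations of $f$, and $L$ for the link of $Y$ at the origin. Cohomology has rational coefficients. The group $H^n(L)\cong H^{n+1}_{\{0\}}(Y)$ carries a mixed Hodge structure of weights $\leq n$ \cite[Chapter 6]{PS}. When $f$ is homogeneous, it is the primitive middle cohomology of $\Proj(R)$.
\end{notation}

A \emph{Hodge class of type $(p,p)$} in a mixed Hodge structure $V$ is an element of $W_{2p}V\cap F^pV_\C$, or equivalently a morphism $\Q(-p)\to V$. Homotopy $K$-theory has Chern character maps
\[
\ch\colon KH_{2p-n}(\Dsg(R))_\Q\longrightarrow H^n(L)
\]
whose images consist of Hodge classes of type $(p,p)$. We say that $\Dsg(R)$ satisfies the \emph{mixed Hodge condition} if all Hodge classes arise in this way. For homogeneous $f$ and even $n$, this is equivalent to the nc Hodge condition. In general it is predicted by the usual conjectures on mixed motives (Proposition~\ref{expected}).

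There is also a weaker notion of algebraicity. A Hodge class of type $(p,p)$ is \emph{algebraic to leading order} if its image in $\Gr^W_{2p}$ is represented by an algebraic cycle in the weight spectral sequence (Definition~\ref{leading}). Our main result is the following; Theorem~\ref{precise} is a sharper form.

\begin{thm}\label{main}
The Hodge conjecture holds for all smooth projective complex varieties if and only if, for every $R$ as in Notation~\ref{nota}, all Hodge classes in $H^n(L)$ are algebraic to leading order. In particular, if $\Dsg(R)$ satisfies the mixed Hodge condition for every such $R$, then the Hodge conjecture is true.
\end{thm}

It is easy to make the cohomology of a given variety contribute to the graded pieces $\Gr^W_wH^n(L)$. The difficulty is that a Hodge class in a graded piece need not lift to a Hodge class in $H^n(L)$, and if it does not, it cannot come from a Chern character. Theorem~\ref{main} assumes nothing about such classes. We remove the obstruction to lifting by taking the exterior product with a volume element of the part of lower weight. The volume element can be cancelled afterwards if the Lefschetz standard conjecture is known for the varieties involved, and an induction on dimension supplies this.

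Our second result concerns the nc Hodge condition itself. Once $f$ is inhomogeneous, this condition has consequences of a quite different kind.

\begin{thm}\label{hilbert}
Suppose $\Dsg(R)$ satisfies the nc Hodge condition for every $R$ as in Notation~\ref{nota} defined by a polynomial
\[
f=x_0x_1x_2x_3x_4\,y^{e-5}+h(x_0,\dots,x_4)+y^{\ell},
\]
where $h$ is a form of degree $e$ and $5<e<\ell$. Then the Bloch regulator $K_3^{\mathrm{ind}}(\C)_\Q\to\C/(2\pi i)^2\Q$ is injective.
\end{thm}

The injectivity of this regulator is a case of a conjecture of Ramakrishnan. It is equivalent to the assertion that volume and Dehn invariant classify polytopes up to scissors congruence in both hyperbolic and spherical $3$-space. It also implies the rigidity conjecture for $K_3^{\mathrm{ind}}(\C)$ and Milnor's conjecture on dilogarithms of roots of unity. See \cite[Section 2]{Neu} for these statements.

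Both theorems are reductions, and we prove no new case of the Hodge conjecture. We do not know whether the Hodge conjecture implies the mixed Hodge condition. Nor do we know whether the nc Hodge condition alone, which involves only $K_0$, implies the Hodge conjecture.

Versions of the Hodge conjecture for the cohomology of singular varieties are studied in \cite{BV,Ara16,DK}, and the relation between negative $K$-theory and Hodge theory in \cite{BPS}. Efimov \cite{Efi} formulates a Hodge conjecture for matrix factorizations on an arbitrary smooth variety; it contains the classical conjecture as the case of the zero potential. Thomas \cite{Tho} reformulates the Hodge conjecture for a variety in terms of nodal divisors on it, and Dan--Kaur \cite{DK} approach it through singular hypersurface models. The exterior product device mentioned above is Chevalley's, and it is familiar from the theory of Mumford--Tate groups \cite{And}. It is also well known that fullness of the Hodge realization of mixed motives would make regulators injective. What Theorem~\ref{hilbert} adds is that the relevant classes occur in $HN_0$ of a category of matrix factorizations.

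\medskip
The paper is organized as follows. Section~\ref{background} contains definitions and the precise form of the main theorem. Section~\ref{intermediate} collects results on pure motives and on blow-ups. In Section~\ref{products} we attach an isolated singularity to any finite list of projective hypersurfaces. We prove Theorem~\ref{main} in Section~\ref{proofmain} and Theorem~\ref{hilbert} in Section~\ref{regulator}. Section~\ref{examples} gives two examples.

\section{Background}\label{background}

Schemes are separated and of finite type over $\C$ unless they are defined as limits. All $K$-theory is nonconnective, so $K_0$ refers to the idempotent completion. We write $K(X\on X')$ for $K$-theory with supports and $K(X,X')$ for the fiber of $K(X)\to K(X')$, and likewise for other theories.

\subsection{Motives and weights}

Let $\DM$ be Voevodsky's category of geometric motives over $\C$ with rational coefficients \cite{Voe,CD}. We use cohomological notation. A scheme $X$ has a motive $\mot(X)$, and a closed subscheme $X'$ gives a relative motive $\mot(X,X')$ and a motive with supports $\mot_{X'}(X)$. For proper $X$ we set $\mot_c(X\sm X')=\mot(X,X')$. These objects satisfy cdh descent and the K\"unneth formula, and they have transfers for finite flat maps. The Betti cohomology $H^i(M)$ of $M\in\DM$ has a functorial mixed Hodge structure \cite{Hub}. We denote motivic cohomology by $H^*_\cM$.

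Each $M\in\DM$ has a \emph{weight complex} $t(M)$. This is a bounded complex of Chow motives, and $t$ is an exact tensor functor to the homotopy category of such complexes \cite{Bon,Aok}. The weight spectral sequence degenerates at $E_2$ and gives natural isomorphisms
\begin{equation}\label{wss}
\Gr^W_wH^i(M)\cong H^{i-w}\bigl(H^w(t(M))\bigr),
\end{equation}
compatible with K\"unneth isomorphisms. We need this compatibility only for pairs that, after resolution, are the complement of part of a normal crossing divisor relative to the rest. There it is classical: $t(M)$ is the complex of strata, and the strata of a product are the products of the strata.

\begin{defn}\label{leading}
A class in $\Gr^W_{2p}H^i(M)$ is \emph{algebraic} if it is represented, via \eqref{wss}, by a cocycle that is the class of an algebraic cycle on $t(M)^{i-2p}$. The \emph{leading term} of a Hodge class of type $(p,p)$ is its image in $\Gr^W_{2p}$. A Hodge class is \emph{algebraic to leading order} if its leading term is algebraic. For classes in $H^n(L)$ we take $M=\mot_{\{0\}}(Y)$ and $i=n+1$.
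\end{defn}

A nonzero Hodge class has a nonzero leading term, because morphisms of mixed Hodge structures are strict.

\begin{lem}\label{formal}
\begin{enumerate}
\item Morphisms in $\DM$ preserve algebraicity to leading order.
\item The class of a morphism $\Q(-p)[-i]\to M$ is algebraic to leading order.
\item If the Hodge conjecture holds, every Hodge class in $H^i(M)$ is algebraic to leading order.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the naturality of \eqref{wss}, and (2) is a special case. For (3), polarizable Hodge structures form a semisimple category. Hence a Hodge class in the cohomology of the complex $H^{2p}(t(M))$ is represented by a cocycle that is a Hodge class.
\end{proof}

\subsection{The mixed Hodge condition}

Homotopy $K$-theory satisfies cdh descent, and the Chern character identifies $KH_j(-)_\Q$ with $\bigoplus_pH_\cM^{2p-j}(-,\Q(p))$, also for pairs and with supports \cite{Cis,CD}. Let $R$ be as in Notation~\ref{nota}. By \cite{Orl}, the sequence
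\[
\Perf_{\{0\}}(Y)\to\Db_{\{0\}}(Y)\to\Dsg(R)
\]
is exact up to direct summands. We define $\ch$ to be the composition
\begin{equation}\label{chdef}
KH_{2p-n}(\Dsg(R))_\Q\xrightarrow{\partial}KH_{2p-n-1}(Y\on 0)_\Q
\to H^{n+1}_{\cM,\{0\}}(Y,\Q(p))\to H^n(L).
\end{equation}
D\'evissage gives $KH(\Db_{\{0\}}(Y))\simeq K(\C)$. The first map in \eqref{chdef} is therefore onto when $2p\leq n$, which is the only range with nonzero Hodge classes. The second map is always onto.

\begin{defn}
The category $\Dsg(R)$ satisfies the \emph{mixed Hodge condition} if, for every $p$, the image of \eqref{chdef} is the space of all Hodge classes of type $(p,p)$.
\end{defn}

The analogous statement for arbitrary cohomology groups of singular varieties is false, by an example of Bloch \cite[Appendix A]{Jan90}. Our situation is better because we are in the lowest nonzero degree. The next result is not used later.

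\begin{prop}\label{expected}
\begin{enumerate}
\item If $f$ is homogeneous, the mixed Hodge condition for $\Dsg(R)$ is equivalent to the Hodge conjecture for $X=\Proj(R)$.
\item Suppose $\DM$ has a bounded $t$-structure for which the Betti realization is $t$-exact and conservative, and that the Hodge realization of its heart is full \textup{(}compare \cite[Conjecture 7.1.1]{Ara13}\textup{)}. Then the mixed Hodge condition holds for all $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here $H^n(L)$ is the quotient of $H^n(X)$ by the classes from $\PP^{n+1}$, and it is pure of weight $n$. Since $KH(Y)\simeq K(\C)$, the maps $K_0(X)\to K_0(Y\sm 0)\to KH_{-1}(Y\on 0)$ are onto. So the image of $\ch$ is the image of the algebraic classes of $X$.

(2) The link is $(n-1)$-connected, so $\mot_{\{0\}}(Y)$ lies in degrees $\geq n+1$. Thus $H^{n+1}_{\cM,\{0\}}(Y,\Q(p))$ is the group of morphisms from $\Q(-p)$ to its cohomology object in degree $n+1$. Now apply fullness.
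\end{proof}

\subsection{Statement of the main theorem}

We say that $f$ is \emph{of product type} if
\begin{equation}\label{producttype}
f=g_1\cdots g_k+h_1+\cdots+h_k,
\end{equation}
where the variables are divided into $k$ blocks, $g_j$ and $h_j$ are forms in the $j^{\mathrm{th}}$ block, and each $h_j$ has degree $1+\deg(g_1\cdots g_k)$.

\begin{thm}\label{precise}
The following are equivalent.
\begin{enumerate}
\item The Hodge conjecture holds for all smooth projective complex varieties.
\item For every $R$ as in Notation~\ref{nota}, every Hodge class in $H^n(L)$ is algebraic to leading order.
\item Statement \textup{(2)} holds whenever $f$ is of product type.
\end{enumerate}
They hold if $\Dsg(R)$ satisfies the mixed Hodge condition whenever $f$ is of product type.
\end{thm}

\section{Some intermediate results}\label{intermediate}

\subsection{The Lefschetz standard conjecture}

Let $X$ be smooth, projective and connected of dimension $d$. Conjecture $B(X)$ says that, for each $i<d$, the inverse $H^{2d-i}(X)\to H^i(X)$ of the hard Lefschetz isomorphism is induced by an algebraic cycle \cite{Kle}. The following argument is of a standard kind; compare \cite{Ara06,Cha}.

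\begin{lem}\label{lefschetz}
If the Hodge conjecture holds for all products of two smooth projective varieties of dimension $d-1$, then $B(X)$ holds in dimension $d$.
\end{lem}

\begin{proof}
We may assume $d\geq2$. Fix $i<d$. Choose a Lefschetz pencil $(S_t)$ on $X$ with base locus $B$, and let $\pi\colon\widetilde X\to X$ be the blow-up of $B$. Let $\eta$ be the class of a member, and fix a smooth member $S$. For smooth $S_t$, the restriction $r_t\colon H^i(X)\to H^i(S_t)$ is injective. In particular there is a surjection of Hodge structures $\rho\colon H^i(S)\to H^i(X)$.

The maps $r_t\rho$ define Hodge classes on $S\times S_t$, which are algebraic by hypothesis. They form a monodromy invariant section. The relative Hilbert scheme has countably many components, so the cycles representing them fit into a family over a finite cover of a dense open subset of $\PP^1$. Take the closure of this family, push it forward, and divide by the degree of the cover. We obtain a cycle $\Gamma$ on $S\times\widetilde X$ whose restriction to $S\times S_t$ induces $r_t\rho$ for general $t$.

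Let $a\in H^i(S)$. By the blow-up formula, $\Gamma_*a$ is the sum of $\pi^*u$, where $u=\pi_*\Gamma_*a$, and a class coming from $H^{i-2}(B)$. By weak Lefschetz, $H^{i-2}(B)=H^{i-2}(X)$. Restricting to $S_t$ therefore gives $r_t\rho(a)=r_t(u+\eta v)$ for some $v\in H^{i-2}(X)$, and so $\rho(a)=u+\eta v$. It follows that $\pi_*\Gamma_*$ and the Gysin map define a surjection
\[
\varphi\colon H^i(S)\oplus H^{i-2}(S)(-1)\to H^i(X)
\]
induced by algebraic cycles. Its transpose $\varphi^t$ is injective on $H^{2d-i}(X)$. By semisimplicity, the inverse of the hard Lefschetz isomorphism equals $\varphi\psi\varphi^t$, where $\psi$ is a matrix of Hodge classes on $S\times S$. These are algebraic by hypothesis.
\end{proof}

\subsection{Weight graded pieces as pure motives}\label{pure}

In this subsection we fix $d\geq1$ and assume $B(X)$ whenever $\dim X\leq d$. Let $\cT$ be the smallest full subcategory of homological motives that contains the motives of these varieties and is closed under sums, summands, tensor products and Tate twists. Conjecture $B$ is stable under products. Over $\C$, it implies that the K\"unneth projectors are algebraic and that homological and numerical equivalence agree \cite{Kle}. By \cite{Jan92}, $\cT$ is a semisimple abelian category. Its Betti realization is exact and faithful.

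We say $M\in\DM$ is \emph{of type $d$} if $t(M)$, taken modulo homological equivalence, is homotopy equivalent to a complex in $\cT$. This property is stable under cones, shifts, twists and tensor products. It holds for projective spaces and, by resolution of singularities, for $\mot(U)$ and $\mot_c(U)$ whenever $\dim U\leq d$.

For $M$ of type $d$, the right side of \eqref{wss} can be formed in $\cT$. We obtain an object $\gr_wH^i(M)$ of $\cT$ whose realization is $\Gr^W_wH^i(M)$, and we set $\gr=\bigoplus_w\gr_w$. This construction is functorial, takes triangles to long exact sequences, and is compatible with tensor products. By semisimplicity, a class is algebraic in the sense of Definition~\ref{leading} if and only if it comes from a morphism in $\cT$ from a Tate object to $\gr H^i(M)$. Since the weight decompositions are defined in $\cT$, Koszul signs have no effect on algebraicity, and we ignore them.

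For a reduced hypersurface $X\subset\PP^{e+1}$, with arbitrary singularities, set
\[
E(X)=H^{e+1}(\PP^{e+1},X)=H_c^{e+1}(\PP^{e+1}\sm X).
\]

\begin{lem}\label{simple}
Let $N\in\cT$ be a simple summand of the motive of a smooth projective variety of dimension $\leq d$. If $N$ is not a Tate object, then some twist of $N$ is a summand of $\gr_eE(X)$ for a hypersurface $X\subset\PP^{e+1}$ with $1\leq e\leq d$.
\end{lem}

\begin{proof}
Choose a connected smooth projective $S$ of minimal dimension $e$ whose motive contains a twist of $N$. Then $e\geq1$. No twist of $N$ occurs in $\gr H^*_c(U)$ if $\dim U<e$ or if $U$ is a projective space. For $i\neq e$, the object $\gr H^i(S)$ is, up to twist, a subobject or a quotient of the motive of a hyperplane section. So a twist of $N$ occurs in $\gr_eH^e(S)$.

Let $X\subset\PP^{e+1}$ be a hypersurface birational to $S$, and $U$ a common dense open subset. Apply $\gr_e$ to the maps
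\[
H^e(S)\leftarrow H^e_c(U)\to H^e(X)\to E(X).
\]
The long exact sequences show that no twist of $N$ occurs in their kernels or cokernels.
\end{proof}

\subsection{Removing a general hypersurface}

\begin{lem}\label{inject}
Let $X\subset\PP^{e+1}$ be a hypersurface, and let $A$ be a general hypersurface of any positive degree. Then the restriction $E(X)\to H^{e+1}(\PP^{e+1}\sm A,X\sm A)$ is injective.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the extension by zero of the constant sheaf on $\PP^{e+1}\sm X$. The inclusion $i$ of $A$ is transverse to a Whitney stratification adapted to $X$, so $i^!\mathcal F\cong i^*\mathcal F[-2]$. The kernel is therefore a quotient of $H_c^{e-1}(A\sm X)$. This group vanishes, since $A\sm X$ is smooth and affine of dimension $e$.
\end{proof}

\subsection{The boundary map of a blow-up}\label{blowup}

Let $g$ be a nonzero form of degree $a\geq 1$ on a projective space $P$, and let $Z=\{g=0\}\subset P$. Suppose $f-g$ vanishes to order $>a$ at the origin, and write $Y_f$ for the affine hypersurface $\{f=0\}$. The blow-up $Y'$ of $Y_f$ at the origin has exceptional divisor $Z$. By cdh descent there is a triangle
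\[
\mot_{\{0\}}(Y_f)\to\mot_Z(Y')\oplus\mot(\{0\})\to\mot(Z)\xrightarrow{\ \delta_f\ }\mot_{\{0\}}(Y_f)[1].
\]
After forgetting supports, $\delta_f$ becomes, up to sign, the connecting map of the pair $(Y',Z)$. Here we identify $\mot(Y',Z)$ with the summand $\mot(Y_f,0)$ of $\mot(Y_f)$.

Now suppose $f=g+h$, with $h$ a form of degree $a+c$, and set $A=\{h=0\}\subset P$. (Polynomials of this shape underlie the superisolated singularities of \cite{Lue}.) In the total space of $\OO_P(-1)$, with fiber coordinate $\rho$, the equation of $Y'$ is $g+\rho^ch=0$. Let $Y''$ be the part of $Y'$ over $P\sm A$. The projection $\pi\colon Y''\to P\sm A$ is finite and flat of degree $c$, and the preimage of $Z\sm A$ is, as a set, its copy in the zero section. For a class $z$ on $Z$, the naturality of connecting maps gives
\begin{equation}\label{back}
\delta_f(z)|_{(Y'',\,Z\sm A)}=\pm\,\pi^*\bigl((\partial z)|_{(P\sm A,\,Z\sm A)}\bigr),
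\end{equation}
where $\partial$ is the connecting map of $(P,Z)$. All of this applies to any cohomology theory with cdh descent, such as $KH$.

\section{Singularities attached to products of hypersurfaces}\label{products}

For $1\leq j\leq k$, let $X_j=\{g_j=0\}$ be a reduced hypersurface in $P_j=\PP^{e_j+1}$, where $e_j\geq1$. Repetitions are allowed, but we use a separate block of variables $x^{(j)}$ for each $j$. Set $g=g_1\cdots g_k$ and $a=\deg g$. Choose general forms $h_j(x^{(j)})$ of degree $a+1$, and set
\[
A_j=\{h_j=0\}\subset P_j,\qquad M_j=\mot(P_j\sm A_j,X_j\sm A_j)[e_j+1].
\]
Let $h=\sum_jh_j$, so that $f=g+h$ is of product type. The number of variables is $n+2=\sum_j(e_j+2)$.

\begin{thm}\label{realize}
The hypersurface $Y=\{f=0\}$ is smooth away from the origin. There are a morphism of mixed Hodge structures $\delta$ and a morphism $\theta$ in $\DM$,
\[
\delta\colon\bigotimes_jE(X_j)\to H^{n+1}_{\{0\}}(Y),\qquad
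\theta\colon\mot_{\{0\}}(Y)[n+1]\to\bigotimes_jM_j,
\]
such that $H^0(\theta)\circ\delta$ is the tensor product of the restriction maps $E(X_j)\to H^0(M_j)$.
\end{thm}

\begin{proof}
\emph{Smoothness.} At a singular point of $Y$, Euler's formula in the $j^{\mathrm{th}}$ block gives $\deg(g_j)g+(a+1)h_j=0$. Summing over $j$ and using $g+h=0$, we get $g=0$, and then $h_j=0$ for all $j$. Suppose $x^{(j)}\neq0$. Since $A_j$ is smooth,
\[
0\neq dh_j=-\Bigl(\prod_{i\neq j}g_i\Bigr)dg_j .
\]
Thus $g_j=0$, and $A_j$ is tangent to $X_j$ at a smooth point of $X_j$. This does not happen for general $h_j$.

\emph{The map $\delta$.} Let $P=\PP^{n+1}$ and $Z=\{g=0\}\subset P$. Let $D\subset\prod_jP_j$ be the union of the preimages of the $X_j$. For $1\leq i\leq k$, let $\widetilde P_i$ be the bundle of lines in $\bigoplus_{j\leq i}\OO_{P_j}(-1)$ over $\prod_{j=1}^kP_j$. Let $\widetilde Z_i\subset\widetilde P_i$ be the union of the preimage of $D$ and the $i$ coordinate hyperplane bundles. The last of these hyperplane bundles is $\widetilde P_{i-1}$, and it meets the union of the other pieces in $\widetilde Z_{i-1}$. Excision and the sequence of a triple give connecting maps
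\begin{equation}\label{flag}
H^*(\widetilde P_{i-1},\widetilde Z_{i-1})\to H^{*+1}(\widetilde P_i,\widetilde Z_i).
\end{equation}
We have $(\widetilde P_1,\widetilde Z_1)=(\prod_jP_j,D)$, and the natural map $\widetilde P_k\to P$ identifies $\widetilde P_k\sm\widetilde Z_k$ with $P\sm Z$. Since $\sum_j(e_j+1)+k-1=n+1$, the K\"unneth map followed by the maps \eqref{flag} is a morphism of mixed Hodge structures
\[
\sigma\colon\bigotimes_jE(X_j)\to H^{n+1}(P,Z).
\]

The map $\partial\colon H^n(Z)\to H^{n+1}(P,Z)$ is onto, because $H^{n+1}(P)\to H^{n+1}(Z)$ is injective. Its kernel is zero for odd $n$. For even $n$, the kernel is spanned by $\eta^{n/2}$, where $\eta$ is the hyperplane class, and it is split off by $z\mapsto\int_Zz\,\eta^{n/2}$. So $\partial$ has a section $\iota$ in the category of mixed Hodge structures. Define $\delta=\delta_f\circ\iota\circ\sigma$.

\emph{The map $\theta$.} Let $A=\{h=0\}\subset P$. In the notation of Section~\ref{blowup} we have $c=1$, so $Y''\cong P\sm A$. We obtain a morphism of pairs $q\colon(P\sm A,Z\sm A)\to(Y,0)$, and \eqref{back} gives
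\begin{equation}\label{qdelta}
q^*\delta(\tau)=\pm\,\sigma(\tau)|_{(P\sm A,\,Z\sm A)}.
\end{equation}
Consider the affine varieties
\[
\Delta=\Bigl\{\sum_jt_j=1\Bigr\}\subset\bA^k,\qquad
T=\Bigl\{\sum_jt_j^{a+1}=1\Bigr\}\subset\bA^k,\qquad
\Phi_j=\{h_j=1\}\subset\bA^{e_j+2}.
\]
Let $\partial\Delta$ and $\partial T$ be cut out by $t_1\cdots t_k$, and let $\Phi_j'\subset\Phi_j$ be cut out by $g_j$. There are morphisms of pairs
\[
(\Delta,\partial\Delta)\times\prod_j(P_j\sm A_j,X_j\sm A_j)
\xleftarrow{\ \nu\ }(T,\partial T)\times\prod_j(\Phi_j,\Phi'_j)
\xrightarrow{\ \mu\ }(P\sm A,Z\sm A),
\]
given by $\nu(t,v)=((t_j^{a+1}),([v_j]))$ and $\mu(t,v)=[t_1v_1:\dots:t_kv_k]$. Note that $h(t_1v_1,\dots,t_kv_k)=1$. The map $\nu$ is finite and flat, and the boundary of its source is the preimage of the boundary of its target.

The map $\mu$ lifts to $\widetilde P_k$, and the lift carries the face $\{t_{i+1}=\dots=t_k=0\}$ into $\widetilde P_i$, compatibly with each coordinate hyperplane. The map $\nu$ respects the same faces. On the face with $i=1$, both maps are the projection to $\prod_jP_j$. The naturality of the connecting maps \eqref{flag} therefore gives
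\begin{equation}\label{munu}
\mu^*\sigma(\tau)=\pm\,\nu^*(u\times\tau),
\end{equation}
where $u\in H^{k-1}(\Delta,\partial\Delta)$ is the iterated boundary of the class of a vertex. The same boundary maps give an isomorphism $\mot(\Delta,\partial\Delta)\cong\Q[1-k]$ that takes $u$ to $1$. Using it, set
\[
\theta=\pm(\deg\nu)^{-1}\,\nu_*\,\mu^*\,q^*.
\]
By \eqref{qdelta} and \eqref{munu}, one choice of sign has the required property.
\end{proof}

\section{Proof of Theorem \ref{precise}}\label{proofmain}

Lemma~\ref{formal}(3) gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is trivial. The mixed Hodge condition implies (3) by Lemma~\ref{formal}(2) and \eqref{chdef}. It remains to prove (3) $\Rightarrow$ (1).

Assume (3). We prove by induction on $d$ that \emph{the Hodge conjecture holds for all finite products of smooth projective varieties of dimension at most $d$}. This is clear for $d=0$. Let $d\geq1$, and assume the statement for $d-1$. By Lemma~\ref{lefschetz}, $B(X)$ holds whenever $\dim X\leq d$. So the semisimple category $\cT$ of Section~\ref{pure} is available.

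\subsection{Hodge classes in tensor products}

\begin{lem}\label{tensor}
Let $X_1,\dots,X_k$ be reduced projective hypersurfaces of dimensions between $1$ and $d$. The leading term of any Hodge class $\tau\in\bigotimes_jE(X_j)$ comes from a morphism in $\cT$ from a Tate object to $\bigotimes_j\gr E(X_j)$.
\end{lem}

\begin{proof}
Use the notation of Section~\ref{products}. By (3), the Hodge class $\delta(\tau)$ is algebraic to leading order. By Theorem~\ref{realize} and Lemma~\ref{formal}(1), so is the image of $\tau$ in $H^0(\bigotimes_jM_j)$. Each $M_j$ is of type $d$, since $A_j$ and $X_j$ have dimension at most $d$. The leading term of this image thus comes from a morphism in $\cT$ from a Tate object to $\bigotimes_j\gr H^0(M_j)$.

By Lemma~\ref{inject}, $\bigotimes_j\gr E(X_j)$ is a subobject of $\bigotimes_j\gr H^0(M_j)$. Composing with a retraction onto it finishes the proof.
\end{proof}

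Observe that $\mot_{\{0\}}(Y)$ need not be of type $d$; we used only that the target of $\theta$ is.

\subsection{Removing the obstruction to lifting}

\begin{lem}\label{wedge}
Let $X_1,\dots,X_m$ be reduced projective hypersurfaces of dimensions $1\leq e_j\leq d$, and set $E_j=E(X_j)$. Every Hodge class $\alpha\in\bigotimes_j\Gr^W_{e_j}E_j$ comes from a morphism in $\cT$ from a Tate object to $\bigotimes_j\gr_{e_j}E_j$.
\end{lem}

\begin{proof}
Let $r_j=\dim W_{e_j-1}E_j$, and let $\omega_j$ be a nonzero alternating tensor in $(W_{e_j-1}E_j)^{\otimes r_j}$. It spans a mixed Hodge substructure of rank one, so it is a Hodge class in $E_j^{\otimes r_j}$. Its leading term $\overline\omega_j$ is nonzero, and it is algebraic by Lemma~\ref{tensor}. (If $r_j=0$, take $\omega_j=1$.) Since $\cT$ is semisimple, there is a morphism $\lambda_j$ in $\cT$ from $(\gr E_j)^{\otimes r_j}$ to a Tate object with $\lambda_j(\overline\omega_j)=1$.

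The map $W_{e_j}E_j\to E_j^{\otimes(r_j+1)}$ given by $v\mapsto v\wedge\omega_j$ vanishes on $W_{e_j-1}E_j$. It therefore induces a map
\[
\kappa_j\colon\Gr^W_{e_j}E_j\to E_j^{\otimes(r_j+1)},
\]
which is a morphism of mixed Hodge structures up to a Tate twist. Hence
\[
\tau=(\kappa_1\otimes\dots\otimes\kappa_m)(\alpha)\in\bigotimes_jE_j^{\otimes(r_j+1)}
\]
is a Hodge class. Its leading term $\overline\tau$ is algebraic by Lemma~\ref{tensor}.

On graded pieces, $\kappa_j$ is the map $v\mapsto v\wedge\overline\omega_j$. All tensor factors of $\overline\omega_j$ have weight $<e_j$. So, if we project the first factor of $v\wedge\overline\omega_j$ to weight $e_j$, we obtain $c_j\,v\otimes\overline\omega_j$ for a nonzero rational constant $c_j$. Apply this projection in each block, followed by $\mathrm{id}\otimes\lambda_j$. The result is a morphism in $\cT$ that takes $\overline\tau$ to $c_1\cdots c_m\,\alpha$.
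\end{proof}

\subsection{Completion of the proof}

Let $S$ be a product of smooth projective varieties of dimension $\leq d$. Decompose the motive of each factor into simple objects of $\cT$. By Lemma~\ref{simple}, the motive of $S$ is a direct sum of objects each of which is either a Tate object or, up to twist, a summand of an object $\bigotimes_j\gr_{e_j}E(X_j)$ as in Lemma~\ref{wedge}. By that lemma, the component of a Hodge class of $S$ in each summand comes from a morphism of homological motives out of a Tate object. So the Hodge class is the class of an algebraic cycle. This completes the induction, and with it the proofs of Theorems~\ref{precise} and~\ref{main}. \qed

\section{The nc Hodge condition and the regulator}\label{regulator}

Given $\xi\in K_3(\C)$, we will construct a ring $R$ and a class $b\in K_{-5}(R)$ with $b\,\xi=0$. If the regulator of $\xi$ vanishes too, these two vanishings produce a class to which the nc Hodge condition applies. We then show that this class is algebraic only if $\xi$ is zero in $K_3^{\mathrm{ind}}(\C)_\Q$.

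\subsection{The regulator}

We use \cite[Theorem 1.1]{Bla}: $\Ktop$ is a localizing invariant that commutes with filtered colimits, it agrees on schemes with the topological $K$-theory of complex points, and there is a natural commutative square formed by $K\to HN\to HP$ and $K\to\Ktop\to HP$. On schemes, $\Ktop\to HP$ is the usual Chern character, so it is rationally injective. Following Blanc, define Deligne cohomology by
\[
\KD=\Ktop_\Q\times_{HP}HN .
\]
This is also localizing, and it commutes with filtered colimits because $HP/HN$ is a shift of cyclic homology. By the corepresentability of $K$-theory \cite{CT}, any such invariant $F$ has natural products $K_i(\cC)\otimes F_j(\C)\to F_{i+j}(\cC)$. They are compatible with boundary maps, and they extend to $KH$ if $F$ is homotopy invariant.

The natural map $K_\Q\to\KD$ gives
\[
\reg\colon K_3(\C)_\Q\to\KD_3(\C)=\C/(2\pi i)^2\Q .
\]
By naturality, $\reg$ is pulled back from the unique Deligne cohomology class on the simplicial scheme $B\mathrm{GL}$ that lifts $\ch_2$. So it is Beilinson's regulator. We identify $K_3^{\mathrm{ind}}(\C)_\Q$ with the weight two part of $K_3(\C)_\Q$. There, $\reg$ agrees with the Cheeger--Simons class and the Bloch regulator up to a nonzero rational factor \cite{DHZ,Neu}.

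\subsection{Perturbing a cone}

Let $Q=\C[x_1,\dots,x_m]$ and $\fm=(x_1,\dots,x_m)$. Let $g\in Q$ be a form of degree $a$, and use the notation of Section~\ref{blowup}. Write $p\colon Y_g\sm0\to Z$ for the projection. A class $b\in K_j(Z)$ extends to the blow-up of the cone $Y_g$, which is a line bundle over $Z$. It follows that $\delta_g(b)\in KH_{j-1}(Y_g\on0)$ is, up to sign, the image of $\partial p^*b\in K_{j-1}(Y_g\on0)$. Here $\partial$ is the boundary map of the localization sequence. We normalize the maps $\delta_f$ so that this sign is $+$.

Let $C\subset Z$ be a regularly embedded closed subscheme, with homogeneous ideal $I\subset Q$ and cone $\widehat C=\Spec(Q/I)$. We allow $C=\emptyset$, in which case $I=Q$. The next lemma is an application of the invariance of $K$-theory with supports under analytic isomorphisms; compare \cite{TT}.

\begin{lem}\label{perturb}
Suppose $b\in K_j(Z)$ and $\xi\in K_3(\C)$ satisfy $(\partial p^*b)\,\xi=\partial[\OO_{\widehat C}]$ in $K_*(Y_g\on0)$. If $N\gg0$ and $f-g\in\fm^NI$, then $\OO_{\widehat C}$ is perfect on a punctured neighborhood of the origin in $Y_f$, and $\delta_f(b)$ lifts to a class $b_f\in K_{j-1}(Y_f\on0)$ with $b_f\,\xi=\partial[\OO_{\widehat C}]$.
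\end{lem}

\begin{proof}
Let $u_1,\dots,u_r$ be homogeneous generators of $I$. For $s>a$, set
\[
Q_s=Q[t_{il}:1\leq i\leq r,\ 1\leq l\leq m],\qquad
f_s=g+\sum_{i,l}t_{il}\,x_l^s\,u_i,\qquad R_s=Q_s/(f_s).
\]
The substitution $t_{il}\mapsto x_lt_{il}$ defines maps $Q_s\to Q_{s+1}$ and $R_s\to R_{s+1}$. Let $Q_\infty$ and $R_\infty$ be the colimits. Setting $t=0$ gives maps $Q_\infty\to Q$ and $R_\infty\to Q/(g)$.

The kernel of $Q_\infty\to Q$ is a direct sum of $Q$-modules, indexed by the nonconstant monomials in the $t_{il}$. On each summand some $x_l$ acts invertibly. Hence $R_\infty\to Q/(g)$ becomes a quasi-isomorphism after tensoring over $Q$ with the Koszul complex on $x_1,\dots,x_m$. Over either ring, this Koszul complex generates the perfect complexes supported on $V(\fm)$. So base change is an equivalence between these two categories. Since $K$-theory commutes with filtered colimits, we get
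\begin{equation}\label{colimit}
\colim_sK_*(R_s\on V(\fm))\cong K_*(Y_g\on0),
\end{equation}
and likewise for $KH$.

We now define two classes over $R_s$. The blow-up of $\Spec(R_s)$ along $V(\fm)$ has exceptional divisor $Z\times\Spec\C[t]$. As in Section~\ref{blowup}, we obtain $\delta_s(b)\in KH_{j-1}(R_s\on V(\fm))$.

Next, $C$ is regularly embedded in $P$, and at each point of $C$ the form $g$ is part of a regular sequence generating the ideal of $C$. The equation of the blow-up has the form $g+\rho v$, where $v$ lies in that ideal. So it is also part of such a sequence near the exceptional divisor $\{\rho=0\}$. As the blow-up is proper, $(Q/I)[t]$ is a perfect $R_s$-module on a punctured neighborhood of $V(\fm)$. Let $c_s\in K_{-1}(R_s\on V(\fm))$ be its boundary.

Both $\delta_s(b)$ and $c_s$ are compatible with the transition maps and with the substitution of arbitrary elements of $Q$ for the $t_{il}$. By \eqref{colimit}, for $s\gg0$ the class $\partial p^*b$ lifts to some $b_s\in K_{j-1}(R_s\on V(\fm))$. After increasing $s$, we have $b_s\xi=c_s$, and $b_s$ maps to $\delta_s(b)$. Finally, every $f$ with $f-g\in\fm^{ms}I$ is obtained from $f_s$ by a substitution. Let $b_f$ be the image of $b_s$.
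\end{proof}

\subsection{Construction of the singularity}

From now on, $P=\PP^4$, $g=x_0x_1x_2x_3x_4$ and $Z=\{g=0\}$. The dual complex of $Z$ is a $3$-sphere. By \cite{CHSW},
\[
K_{-3}(Z)\cong KH_{-3}(Z)\cong H^3_{\mathrm{cdh}}(Z,\Z)\cong\Z .
\]
Let $b_0$ be a generator.

Let $h$ be a form of degree $e>5$ such that $A=\{h=0\}$ is smooth and transverse to every coordinate subspace of $P$. For $\ell>e$, set
\[
V=\{g+h=0\}\subset\bA^5,\qquad
\overline V=\{gy^{e-5}+h=0\}\subset\PP^5,\qquad
f=gy^{e-5}+h+y^\ell .
\]
At a singular point of $V$, Euler's formula gives $g=h=0$, and $dh=-dg$ vanishes along the coordinate stratum through that point. By transversality, the point is the origin. Since $A$ is smooth, $\overline V$ has no singular points with $y=0$. Similarly, a singular point of $Y=Y_f$ has $y=0$ and $dh=0$, so it is the origin. Thus $R=\OO(Y)$ is as in Notation~\ref{nota}, and the projectivized tangent cone of $Y$ is $\overline V$. Let $b_1\in KH_{-4}(\overline V)$ be the image of $\delta_{g+h}(b_0)\in KH_{-4}(V\on0)$.

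\begin{prop}\label{kill}
For any $\xi\in K_3(\C)$, one can choose $h$ and $\ell$ so that the image of $\delta_f(b_1)$ in $KH_{-5}(Y)$ lifts to a class $b\in K_{-5}(Y)$ with $b\,\xi=0$.
\end{prop}

\begin{proof}
Since $Z$ is projective, $-b_0\xi\in K_0(Z)$ is the class of a vector bundle plus a combination of the classes $[\OO(i)]$. Let $\cV$ be a globally generated twist of this bundle; we may assume that its rank $r$ is at least $2$. As $p^*\OO(1)$ is trivial, $(\partial p^*b_0)\xi=-\partial p^*[\cV]$.

Let $C$ be the degeneracy locus of $r-1$ general sections of $\cV$. Its intersection with each coordinate subspace contained in $Z$ is smooth of codimension two, or empty, and the rank never drops by two. So $C$ is regularly embedded in $Z$, and there is an exact sequence
\[
0\to\OO_Z^{r-1}\to\cV\to\mathcal I_{C}\otimes\det\cV\to0 .
\]
The group $\Pic(Z)$ is generated by $\OO(1)$, by the Grothendieck--Lefschetz theorem. Hence $p^*[\cV]=r-[\OO_{\widehat C}]$, and $(\partial p^*b_0)\xi=\partial[\OO_{\widehat C}]$.

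Let $h$ be a general form of degree $e\gg0$ in the ideal of $C$. Away from $C$, the required transversality follows from Bertini's theorem. On a coordinate subspace of $Z$, the locus $C$ has dimension at most one and its conormal bundle has rank two, so $dh$ vanishes nowhere along it. This also shows that $A$ is smooth along $C$.

By Lemma~\ref{perturb}, $\delta_{g+h}(b_0)$ lifts to a class $b'\in K_{-4}(V\on0)$ with $b'\xi=\partial[\OO_{\widehat C}]$. The sheaf $\OO_{\widehat C}$ extends to a coherent sheaf on the smooth variety $\overline V\sm0$. So $\partial[\OO_{\widehat C}]$ maps to zero in $K_{-1}(\overline V)$. Thus the image of $b'$ in $K_{-4}(\overline V)$ is a lift of $b_1$ that is annihilated by $\xi$. Now apply Lemma~\ref{perturb} to this class and the cone over $\overline V$, with $C=\emptyset$, and take $\ell\gg0$.
\end{proof}

\subsection{Proof of Theorem \ref{hilbert}}

Let $\xi\in K_3(\C)_\Q$ have weight two, and suppose $\reg(\xi)=0$. After multiplying by an integer, we may assume that $\xi$ comes from $K_3(\C)$. Choose $h$, $\ell$ and $b$ as in Proposition~\ref{kill}, and set $\cC=\Dsg(R)$. Define
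\[
F=\operatorname{fib}(K_\Q\to\KD),\qquad\Krel=\operatorname{fib}(KH_\Q\to\Ktop_\Q).
\]
There is a natural map $F\to\Krel$. On schemes, $\Krel$ is homotopy invariant and satisfies cdh descent. Since $\reg(\xi)=0$, the class $\xi$ lifts to some $\widehat\xi\in F_3(\C)$. Let $\widetilde\xi\in\Krel_3(\C)$ be the image of $\widehat\xi$.

\emph{Step 1: $b\,\widetilde\xi=0$ in $\Krel_{-2}(Y)$.} The negative $K$-groups of $\Db(R)$ vanish \cite{Sch}, so $K_j(\cC)\cong K_{j-1}(Y)$ for $j<0$. Hence $b$ is the boundary of a class $\beta\in K_{-4}(\cC)$ with $\beta\xi=0$. It follows that $\beta\widehat\xi\in F_{-1}(\cC)$ is the boundary of some $\gamma\in\KD_0(\cC)$.

The image of $\gamma$ in $HP_0(\cC)$ comes from both $\Ktop_0(\cC)_\Q$ and $HN_0(\cC)$. By the nc Hodge condition, we can subtract an element of $K_0(\cC)_\Q$ from $\gamma$ and so assume that this image is zero. The image $\gamma'$ of $\gamma$ under $\KD_0(\cC)\to\Ktop_0(\cC)_\Q\to\Ktop_{-1}(Y)_\Q$ then has Chern character zero, and so $\gamma'=0$. Up to sign, $b\,\widetilde\xi$ is the boundary of $\gamma'$.

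\emph{Step 2: passing to $(P,Z)$.} In the situation of \eqref{back}, the map $\pi^*$ is injective on the groups $\Krel_*$ of the pairs involved. Indeed, $\Krel$ is insensitive to nilpotents, so $\pi_*$ is defined on these groups. The composition $\pi_*\pi^*$ is multiplication by $[\pi_*\OO]$, which has nonzero rank and is therefore a rational unit.

Step 1 says that $\delta_f(b_1\widetilde\xi)$ vanishes in $\Krel_{-2}(Y)$. Apply \eqref{back} to $f=(gy^{e-5}+h)+y^\ell$. We find that $(b_1\widetilde\xi)|_V$ has boundary zero in $\Krel_{-2}(\bA^5,V)$. Since $\Krel_{-1}(\bA^5)=\Krel_{-1}(\C)=0$, we get $(b_1\widetilde\xi)|_V=0$. That is, $\delta_{g+h}(b_0\widetilde\xi)$ vanishes in $\Krel_{-1}(V)$. Apply \eqref{back} again, now to $g+h$. Writing $u=\partial b_0\in KH_{-4}(P,Z)$, we conclude that $u\,\widetilde\xi$ restricts to zero on $(P\sm A,Z\sm A)$.

\emph{Step 3: $\xi=0$.} By cdh descent, $\Krel(P,Z)$ is the total fiber of the cube formed by the coordinate subspaces. These are smooth and transverse to $A$. So there is a Gysin sequence
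\[
\Krel_{-1}(A,A\cap Z)\xrightarrow{i_*}\Krel_{-1}(P,Z)\to\Krel_{-1}(P\sm A,Z\sm A).
\]
By Step 2, $u\,\xi=i_*w$ for a class $w\in KH_{-1}(A,A\cap Z)_\Q$ that vanishes in topological $K$-theory. Its components $w_q\in H_\cM^{2q+1}(A,A\cap Z;\Q(q))$ therefore vanish in Betti cohomology. We claim that $w_0=w_1=0$.

Let $A^{(j)}$ be the disjoint union of the intersections of $A$ with the coordinate subspaces of codimension $j$. Consider the spectral sequence that computes the motivic cohomology of $(A,A\cap Z)$ from that of the $A^{(j)}$. In weight zero, it identifies motivic cohomology with $W_0$ of Betti cohomology. So $w_0=0$.

In weight one, its only nonzero rows are $\C^*\otimes H^0(A^{(\bullet)})$ and $\Pic(A^{(\bullet)})_\Q$. In total degree $3$, the first row contributes a quotient of $\C^*\otimes W_0H^2_c(A\sm Z)$. This is zero, as $A\sm Z$ is a smooth affine threefold. The second row contributes a subgroup of $\Pic(A^{(1)})_\Q/\Pic(A)_\Q$. This injects into $H^2(A^{(1)})/H^2(A)$, because the components of $A^{(1)}$ are smooth surfaces in $\PP^3$ and $H^2(A)=\Pic(A)_\Q$. So $w_1$ is detected by its class in $\Gr_2^WH^3(A,A\cap Z)$, and $w_1=0$.

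By Riemann--Roch, $i_*w$ has components only in weights $\geq3$. On the other hand,
\[
\mot(P,Z)=\mot_c(\mathbb G_m)^{\otimes4}=\bigl(\Q[-1]\oplus\Q(-1)[-2]\bigr)^{\otimes4},
\]
and $u$ is a generator of the summand $\Q[-4]$. So $u\,\xi$ has weight two, and multiplication by $u$ is injective on $K_3(\C)_\Q$. It follows that $u\,\xi=0$, and so $\xi=0$. \qed

\section{Examples}\label{examples}

\begin{ex}[The case $n=1$]
For a surface singularity, $H^1(L)$ has weights $0$ and $1$. Its Hodge classes form $W_0H^1(L)$, the first cohomology of the dual graph of a good resolution. Motivic cohomology of weight zero maps onto $W_0$, so the mixed Hodge condition holds. For instance, the dual graph of $f=xyz+x^4+y^4+z^4$ is a triangle, and the resulting Hodge class comes from $KH_{-1}(\Dsg(R))$. This is a local form of Weibel's computation of $K_{-2}$ of a normal surface \cite{Wei}.
\end{ex}

\begin{ex}
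Let $X=\{g=0\}$ be an irreducible plane curve of degree $a$ whose only singularity is one node, and let $S$ be its normalization. Then $E=E(X)$ is an extension of $H^1(S)$ by $\Q(0)$. An endomorphism of the Jacobian of $S$ defines a Hodge class $\alpha\in H^1(S)^{\otimes2}$, which need not lift to a Hodge class in $E^{\otimes2}$. Lemma~\ref{wedge} replaces $\alpha$ by a Hodge class of type $(1,1)$ in $E^{\otimes4}$. Theorem~\ref{realize} places that class on the link of
\[
f=g(x^{(1)})g(x^{(2)})g(x^{(3)})g(x^{(4)})+h_1+h_2+h_3+h_4,\qquad\deg h_j=4a+1 .
\]
Here $n=10$, so the mixed Hodge condition concerns $KH_{-8}(\Dsg(R))$.
\end{ex}

\end{document}
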